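\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\I{\mathrm{i}}
\def\R{{\mathbb R}}
\def\vol{{\rm vol}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cA{{\mathcal A}}

\begin{document}

\title{Vortex motion on closed surfaces: the instability of potential flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonzero potential flow of an ideal fluid on a closed oriented surface of genus at least two, with any Riemannian metric, is nonlinearly unstable. Smooth perturbations whose vorticity is bounded, and arbitrarily small in $L^p$ for any given $p<\infty$, make the velocity field turn through any prescribed angle at all points of the surface. In particular the flow can reverse, although it stays almost irrotational throughout.

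For a dense set of potential flows, a change of order one in the velocity is produced by perturbations which are arbitrarily small in $C^\infty$. The two mechanisms together show that every first integral of Euler's equation which is continuous in $W^{1,p}$ reduces, on the potential flows, to a function of the energy.
\end{abstract}

\section{Introduction}

This paper is about the motion of an ideal fluid on a closed surface, and in particular about that part of the motion which the vorticity does not determine. By Hodge theory the velocity one-form splits as
$$
\nu=-*dG^\omega+\eta,
$$
where $G^\omega$ is the Green potential of the vorticity $\omega$ and $\eta$ is a harmonic form. Gustafsson \cite{G19} brought the second term into the Hamiltonian theory of point vortices, and showed how Kelvin's law ties it to the positions of the vortices. The coupled equations for $\omega$ and $\eta$ were developed further in \cite{G22,GR,GGK,Yin}.

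The question which comes out of this work is how strongly the vorticity can act on the harmonic part. In its sharpest form it is a question of stability. The flows with $\omega=0$, the \emph{potential flows}, are stationary and form a finite dimensional space $\cH$. All $L^p$ norms of $\omega$ are conserved, so a solution which starts close to a potential flow stays close to $\cH$ for ever. Does it stay close to the flow it started from?

In a bounded planar domain it does, because the circulations around the boundary components are conserved. On a flat torus it does because momentum is conserved. For higher genus the question has, to our knowledge, been open, and the known theorems on instability do not reach it. Those which give a change of order one in the velocity start from an exponentially growing mode \cite{Grenier,BGS,Lin}. Near a potential flow the linearized vorticity is simply transported, and linearized solutions with vorticity in $L^p$ grow at most linearly. The results of \cite{Koch,MSY} need no growing mode, but they concern the loss of smoothness of the vorticity.

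The main results of the paper are Theorems~\ref{thm:reversal}, \ref{thm:smooth} and \ref{thm:integrals}. They hold on every closed oriented surface of genus at least two, with any metric. The first says that \emph{every} nonzero potential flow $\eta_0$ is unstable. There are smooth solutions, with vorticity arbitrarily small in $L^p$ for any given $p<\infty$, such that
\begin{equation}\label{rotation}
\nu(t)\approx\cos(\mu t)\,\eta_0+\sin(\mu t)\,{*\eta_0}
\end{equation}
uniformly on the surface, during any prescribed number of periods. Here $\mu>0$ is small, and at time $\pi/\mu$ the flow has reversed. The case $p=2$ is the enstrophy norm of Arnold's stability theory \cite{AK}.

The second theorem gives instability under $C^\infty$-small perturbations for a dense set of potential flows. The third concludes that, as far as continuous conserved quantities go, only the energy distinguishes one potential flow from another. So nothing takes over the role of momentum or of the boundary circulations.

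The reason for (\ref{rotation}) is easy to describe. A small vortex on a closed surface is balanced by a uniform vorticity $-\mu$ of the opposite sign. This background acts on $\eta$ like a Coriolis force. When the vortex is carried along by the fluid, the effect of its own motion tends to cancel that force. But in genus at least two $\eta_0$ has stagnation points, and these do not move when $\eta_0$ is turned as in (\ref{rotation}). A vortex which remains at one of them leaves the Coriolis force unopposed.

The difficulty is that a stagnation point is a saddle. A vortex of circulation comparable to $\mu$, with bounded vorticity, has to stay on it for a time of order $1/\mu$, in a strain of order one, without shedding filaments into the surrounding flow. Classical localization estimates \cite{MP} do not cover such times.

Several tools are borrowed. The core of our vortex is, to leading order, the elliptic patch of Moore and Saffman \cite{MS}, and we treat its boundary by the implicit function theorem as is done for rotating patches \cite{HMV}. The relative energy goes back to Arnold and, for patches, to \cite{WP,Tang}. Combining an approximate solution of high order with a crude stability estimate is the method of \cite{Grenier,Gallay}. The unstable direction is removed by a shooting argument as in \cite{CMM}. Theorem~\ref{thm:smooth} is an instance of capture into resonance \cite{AKN}.

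Some questions remain. We do not decide whether \emph{all} potential flows are unstable under perturbations with uniformly small vorticity. Nor do we claim that a single orbit joins any two potential flows of equal energy. Tori without a Killing field are not covered.

The paper is organized as follows. Section~\ref{sec:basic} contains the equations of motion and the form of Kelvin's law which we need. In Section~\ref{sec:patch} we construct patches which follow a slowly turning saddle, up to a very small error, and in Section~\ref{sec:energy} we compare these with true solutions. Section~\ref{sec:reversal} proves the reversal. Smooth perturbations are treated in Section~\ref{sec:streamlines}, and conserved quantities in Section~\ref{sec:integrals}.

\section{Fluid dynamics on closed surfaces}\label{sec:basic}

\subsection{Notations and assumptions}

Let $M$ be a closed, connected, oriented surface of genus $\texttt{g}$ and area $V$. Its metric is smooth, and is written $ds=\lambda(x)|dx|$ in a holomorphic coordinate $x$. We use the following notations.
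\begin{itemize}
\item $\nu$ is the velocity one-form, with $d*\nu=0$, and ${\bf v}$ is the corresponding vector field.
\item $\omega=*d\nu$ is the vorticity, regarded as a function.
\item $\cH$ is the space of harmonic one-forms, of dimension $2\texttt{g}$, with the $L^2$ inner product $(\cdot,\cdot)$ and norm $|\cdot|$.
\item $e^{\tau*}=\cos\tau+\sin\tau\,*$ turns a one-form through the angle $\tau$ at every point. It preserves $\cH$.
\item $G(x,a)$ is the Green function, with $-\Delta G(\cdot,a)=\delta_a-1/V$ and mean value zero, and $G^\omega=\int_M G(\cdot,a)\,\omega(a)\,\vol(a)$.
\end{itemize}
In a chart we have
$$
G(x,a)=\frac1{2\pi}\big(-\log|x-a|+H(x,a)\big),
$$
where $H$ is smooth and symmetric. The velocity is $\nu=-*dG^\omega+\eta$ with $\eta\in\cH$. A local primitive of $*\nu$ is a stream function.

\subsection{Basic equations and Kelvin's law}

Euler's equation says that $\partial_t\nu+\omega\,{*\nu}$ is exact. Applying $d$, and taking the inner product with $\alpha\in\cH$, gives the equivalent system (compare \cite{GGK,Yin})
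\begin{equation}\label{euler}
\partial_t\omega+{\bf v}\cdot\nabla\omega=0,\qquad
\frac{d}{dt}(\eta,\alpha)=\int_M\omega\,(*\alpha)({\bf v})\,\vol .
\end{equation}

We use the classical well-posedness theory, see \cite{Yudovich} and \cite[Ch.~17]{Taylor}. For every bounded $\omega(0)$ of mean zero and every $\eta(0)$ there is a unique global solution with bounded vorticity. The vorticity is transported by a flow of area preserving homeomorphisms, and smooth data give smooth solutions. If a sequence of initial vorticities is bounded in $L^\infty$ and converges in $L^1$, and the harmonic parts converge, then the velocities and the flows converge uniformly on bounded time intervals.

The vorticity will always be written as
$$
\omega=\xi-\mu,\qquad \mu=\frac1V\int_M\xi\,\vol,
$$
where $\xi$ vanishes on a large part of $M$. Then $\xi$ is transported, $\mu$ is constant in time, and $G^\omega=G^\xi$.

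\begin{lemma}\label{lem:kelvin}
For $\alpha\in\cH$,
\begin{equation}\label{etadot}
\frac{d}{dt}(\eta,\alpha)=\mu\,(*\eta,\alpha)+\int_M\xi\,(*\alpha)({\bf v})\,\vol .
\end{equation}
If $*\alpha=d\psi_\alpha$ on an open set which contains the support of $\xi$ during a time interval, then on that interval
\begin{equation}\label{kelvin}
\frac{d}{dt}\Big((\eta,\alpha)-\int_M\xi\,\psi_\alpha\,\vol\Big)=\mu\,(*\eta,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The constant $-\mu$ contributes $-\mu(\nu,*\alpha)=-\mu(\eta,*\alpha)=\mu(*\eta,\alpha)$ to (\ref{euler}), which gives (\ref{etadot}). Since $\xi$ is transported, $\int\xi\,d\psi_\alpha({\bf v})\,\vol$ is the time derivative of $\int\xi\psi_\alpha\,\vol$.
\end{proof}

For $\mu=0$, equation (\ref{kelvin}) is the conservation of circulations used in \cite{G19}. The right member is the Coriolis term of the introduction.

\begin{remark}
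On a torus with a Killing field, all potential flows are stable under perturbations with vorticity small in $L^p$, $p>1$. The Killing field has no zeros, so its harmonic part is nonzero. The momentum in its direction and the energy are conserved, and $dG^\omega$ stays small in $L^2$. Hence $|\eta|$ and one component of $\eta$ are almost constant. As $\dim\cH=2$ and $\eta$ is continuous in time, so is $\eta$.
\end{remark}

From now on $\texttt{g}\geq2$.

\section{A vortex patch at a stagnation point}\label{sec:patch}

\subsection{The rescaled equations}

Let $0\neq\eta_0\in\cH$. The holomorphic differential $\eta_0+\I*\eta_0$ has $2\texttt{g}-2>0$ zeros. Near one of them write it as $d\Phi$, and choose a holomorphic coordinate $x$ centred there such that
$$
\lambda(0)=1,\qquad \Phi(x)=\frac{\sigma}{2}\,x^2+O(x^3),\qquad \sigma\geq0 .
$$
We call $\sigma$ the \emph{strain} at the zero, since the linearized flow there is $\dot x=\sigma\bar x$. The stream function of $e^{\tau*}\eta_0$ is $\im(e^{-\I\tau}\Phi)$.

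In this section and the next we assume that $\sigma=s$, where $s>0$ is a small absolute constant, fixed in Lemmas~\ref{lem:steady} and \ref{lem:coercive}. For a simple zero this is only a normalization, because $c\,\nu(ct)$ is a solution whenever $\nu(t)$ is. We also fix $\tau_0>0$. The small parameter will be the radius $\rho$ of the vortex. Constants $C$ and $O$-terms may depend on $M$, $\eta_0$, $\tau_0$ and $s$, but not on $\rho$ or on time.

Put $x=\rho y$, with $|y|<2$, and
$$
w(y)=\lambda(\rho y)^2,\qquad dA=w\,dy_1dy_2 .
$$
We consider solutions for which $\xi$ is the indicator function of $\rho D(t)$, where $\int_{D(t)}dA=\pi$. Thus
$$
\mu=\frac{\pi\rho^2}{V}.
$$
The slow time is $\tau=\mu t\in[0,\tau_0]$.

For $\alpha\in\cH$ let $\psi_\alpha$ be the primitive of $*\alpha$ in the chart with $\psi_\alpha(0)=0$. Choose an orthonormal basis $\{\alpha_j\}$ of $\cH$, put
$$
Q\xi=\sum_j\alpha_j\int_M\xi\,\psi_{\alpha_j}\,\vol,
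$$
and define $k(t)\in\cH$ by
\begin{equation}\label{defk}
\eta=e^{\tau*}(\eta_0+\rho^2k)+Q\xi .
\end{equation}
By (\ref{kelvin}), $\partial_\tau(\eta-Q\xi)=*\eta$. In terms of $k$ this reads
\begin{equation}\label{keq}
\partial_\tau k=\rho\,q(1_D),\qquad
q(f)=e^{-\tau*}\sum_j *\alpha_j\int f(y)\,\frac{\psi_{\alpha_j}(\rho y)}{\rho}\,dA .
\end{equation}
Clearly $|q(f)|\leq C\|f\|_1$, where $\|f\|_1=\int|f|\,dA$.

The stream function is $G^\xi+\psi_\eta$. After division by $\rho^2$ it becomes, up to a function of time,
$$
\Psi=\cK 1_D+W_k,
$$
where
\begin{align*}
\cK f(y)&=\int\big(N(y-y')+K(\rho y,\rho y')\big)f(y')\,dA(y'),\\
W_k(y)&=\rho^{-2}\im\big(e^{-\I\tau}\Phi(\rho y)\big)+\psi_{e^{\tau*}k}(\rho y).
\end{align*}
Here $N(y)=-\frac1{2\pi}\log|y|$, and
$$
K(x,x')=\frac1{2\pi}H(x,x')+\sum_j\psi_{\alpha_j}(x)\psi_{\alpha_j}(x')
$$
is smooth and symmetric. The fluid particles move according to
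$$
\dot y=w^{-1}\nabla^\perp\Psi,\qquad \nabla^\perp\Psi=\Psi_{y_2}-\I\Psi_{y_1}.
$$
So the derivative of a function $F(y)$ along the flow is $\{F,\Psi\}$, where
$$
\{F,\Psi\}=w^{-1}(F_{y_1}\Psi_{y_2}-F_{y_2}\Psi_{y_1}).
$$

All these data are smooth in $\rho$ up to $\rho=0$. We record that
\begin{equation}\label{strain}
\nabla^\perp W_k=s\,e^{\I\tau}\bar y+O(\rho)\quad\text{for bounded }k,
\end{equation}
and that, for $|f|\leq1$,
\begin{equation}\label{biot}
\|\nabla\cK f\|_\infty\leq C\|f\|_1^{1/2},\qquad \|\nabla\cK f\|_1\leq C\|f\|_1 .
\end{equation}

\subsection{Patches which turn with the saddle}

Write $y=re^{\I\theta}$ and $J=\int_0^r w(r'e^{\I\theta})\,r'dr'$. Then $dA=dJ\,d\theta$, and the particles move by $\dot J=\Psi_\theta$, $\dot\theta=-\Psi_J$.

Let $X^n$ be the space of real $C^n$ functions of $\theta$ with mean zero. For small $h\in X^3$ put
$$
D_h=\{J<\tfrac12+h(\theta)\}.
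$$
This set has $dA$-measure $\pi$. Let $Y_h(\theta)$ be its boundary point with argument $\theta$. The patch $D_h$ moves with the fluid if and only if $\partial_th=\cF(h,k)$, where
$$
\cF(h,k)=\partial_\theta\big[(\cK1_{D_h}+W_k)(Y_h(\theta))\big].
$$
The dependence on $\tau$ and $\rho$ is suppressed in the notation. For $\rho=0$ the map $\cF$ depends only on $h$, $\tau$ and $s$, and not on $k$ or on the surface.

\begin{lemma}\label{lem:smoothF}
For $h$ near zero in $X^3$ and $\rho$ near zero, $\cF$ is a smooth function of $(h,k,\tau,\rho)$ with values in $X^2$. For $\rho=0$ it is also smooth in $s$.
\end{lemma}

\begin{proof}
The map $(h,\rho)\mapsto Y=Y_h\in C^3$ is smooth, and $\cF=2\re\big(\Psi_y(Y)\,\partial_\theta Y\big)$ with $\Psi_y=\partial\Psi/\partial y$. The terms coming from $K$ and $W_k$ are given by compositions with smooth functions and by integrals of such. So only the logarithmic term needs attention.

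Choose $P(y)$, smooth in $(y,\rho)$, with $\partial P/\partial\bar y=w$. By Stokes' theorem,
$$
\frac{\partial}{\partial y}\int_{D_h}N(y-y')\,dA(y')
=\frac1{8\pi\I}\oint_{\partial D_h}\frac{P(y')-P(y)}{y'-y}\,dy' .
$$
The divided difference
$$
F^{[1]}(\theta,\theta')=\frac{F(\theta')-F(\theta)}{e^{\I\theta'}-e^{\I\theta}}
$$
defines a bounded linear map from $C^3$ of the circle to $C^2$ of the torus, and $Y^{[1]}$ is close to $1$. For $y=Y(\theta)$ and $y'=Y(\theta')$ the quotient under the integral sign is $(P\circ Y)^{[1]}/Y^{[1]}$. It therefore depends smoothly on $(h,\rho)$ as an element of $C^2$.
\end{proof}

\begin{lemma}\label{lem:steady}
Let $\rho=0$, and let $s>0$ be smaller than an absolute constant. Then $\cF=0$ has a solution $h_0(\tau)\in X^3$, smooth in $\tau$, whose norm is at most an absolute constant times $s$. The derivative $L(\tau):X^3\to X^2$ of $\cF$ with respect to $h$ at $h_0(\tau)$ is invertible.
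\end{lemma}

\begin{proof}
All constants in this proof are absolute. For $s=0$ the unit disc is a solution, and $\Psi_J=-\frac12$ on its boundary. We have
\begin{equation}\label{fourier}
\int_0^{2\pi}N(e^{\I\theta}-e^{\I\theta'})\,e^{\I j\theta'}d\theta'=\frac{e^{\I j\theta}}{2|j|}\qquad(j\neq0).
\end{equation}
So the derivative $L_0$ of $\cF$ at $h=0$, $s=0$ multiplies $e^{\I j\theta}$ by $-\frac{\I j}{2}(1-\frac1{|j|})$. It is a compact perturbation of $-\frac12\partial_\theta$, hence Fredholm of index zero, and its kernel is spanned by $\cos\theta$ and $\sin\theta$.

The strain is invariant under $y\mapsto-y$. Therefore $\cF$ preserves the $\pi$-periodic functions, and on these $L_0$ is invertible. The implicit function theorem gives $h_0(\tau)$. Moreover $L=L_0+O(s)$, so $L$ has index zero.

It remains to show that $L$ is injective. By Stokes' theorem and the antisymmetry of $\nabla N$, for every small $h$,
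$$
\int_0^{2\pi}Y_h\,\cF(h)\,d\theta=\int_{D_h}\nabla^\perp\Psi\,dA=s\,e^{\I\tau}\int_{D_h}\bar y\,dA .
$$
Differentiate at $h_0$ in a direction $\tilde h$, using $\cF(h_0)=0$:
$$
\int_0^{2\pi}Y_{h_0}\,L\tilde h\,d\theta=s\,e^{\I\tau}\int_0^{2\pi}\overline{Y_{h_0}}\,\tilde h\,d\theta .
$$
Suppose that $L\tilde h=0$. Then the last integral vanishes. Since $Y_{h_0}=e^{\I\theta}+O(s)$, the first harmonic of $\tilde h$ is $O(s)\|\tilde h\|$. Since $L_0\tilde h=O(s)\|\tilde h\|$, the same is true of the rest of $\tilde h$. Hence $\tilde h=0$.
\end{proof}

\begin{lemma}\label{lem:approx}
There are $h^a\in X^3$ and $k^a\in\cH$, smooth in $(\tau,\rho)$ for $0\leq\tau\leq\tau_0$ and small $\rho$, such that $h^a=h_0+O(\rho)$, $k^a(0)=0$ and, with $D^a=D_{h^a}$,
$$
\partial_\tau k^a=\rho\,q(1_{D^a}),\qquad
\|\cF(h^a,k^a)-\mu\,\partial_\tau h^a\|_{C^2}\leq C\rho^9 .
$$
\end{lemma}

\begin{proof}
Insert formal series $h=\sum_{j\geq0}\rho^jh_j(\tau)$ and $k=\sum_{j\geq1}\rho^jk_j(\tau)$ in the system
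$$
\frac{\pi\rho^2}{V}\,\partial_\tau h=\cF(h,k),\qquad \partial_\tau k=\rho\,q(1_{D_h}),\qquad k(0)=0 .
$$
The terms of order zero vanish by Lemma~\ref{lem:steady}. At order $j\geq1$ the second equation gives $\partial_\tau k_j$ in terms of $h_0,\dots,h_{j-1}$. The first then gives $L(\tau)h_j$ as a smooth function of $\tau$, with values in $X^2$, built from terms already known. Thus all coefficients are determined.

Put $h^a=\sum_{j\leq8}\rho^jh_j$, and let $k^a$ be the exact solution of the second equation with $h=h^a$. Then $k^a=\sum_{j\leq8}\rho^jk_j+O(\rho^9)$, and the estimate follows from Taylor's formula.
\end{proof}

\section{The relative energy}\label{sec:energy}

We now compare a true solution $(D,k)$, having $k(0)=0$, with the approximate one. Let $\cA=\{|r-1|\leq\delta\}$, where $\delta\leq\frac14$ is a small absolute constant. We take $s$, and then $\rho$, so small that $\partial D^a\subset\{|r-1|<\delta/2\}$. Put
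$$
f=1_D-1_{D^a},\qquad \Psi^a=\cK1_{D^a}+W_{k^a}.
$$
Throughout this section we assume that $f$ is supported in $\cA$ up to the time considered. Note that $\int f\,dA=0$.

Let $\chi$ and $R$ be the functions of $\theta$ and $t$ which have mean zero in $\theta$ and satisfy
$$
\partial_\theta\chi=\partial_th^a,\qquad \partial_\theta R=\cF(h^a,k^a)-\partial_th^a .
$$
We regard them as functions of $y$, after multiplication by a fixed radial cut-off which vanishes near the origin and equals one for $\frac12\leq r\leq\frac32$. Then
$$
\|\chi\|_{C^2}\leq C\mu,\qquad \|R\|_{C^2}\leq C\rho^9,
$$
and the patch $D^a$ is transported by the stream function $\chi$. By the definition of $\cF$ there is a constant $c(t)$ such that
$$
\Theta=\Psi^a-\chi-R-c(t)
$$
vanishes on $\partial D^a$.

The deviation from $D^a$ will be measured by
$$
E=\int|f|\,|n|\,dA,\qquad n=J-\tfrac12-h^a(\theta).
$$
The \emph{relative energy}, and the displacement of the centre in the frame of the saddle, are
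$$
\cE=-\int f\,\Theta\,dA-\frac12\int f\,\cK f\,dA,\qquad
b=e^{-\I\tau/2}\int f\,y\,dA .
$$

\begin{lemma}\label{lem:coercive}
The absolute constants $\delta$ and $s$ can be chosen so that, for all small $\rho$,
\begin{equation}\label{thetan}
\tfrac13|n|\leq|\Theta|\leq|n|\quad\text{in }\cA,
\end{equation}
and
\begin{equation}\label{coercive}
\|f\|_1^2\leq 8\pi E,\qquad \tfrac18E-|b|^2\leq\cE\leq CE .
\end{equation}
\end{lemma}

\begin{proof}
Let $o(1)$ denote a quantity which is made small by choosing first $\delta$ and then $s$ small, independently of the surface, and finally $\rho$ small.

For $s=\rho=0$ the derivative $\partial_J\Psi^a$ equals $-\frac12$ for $r\leq1$ and $-\frac1{2r^2}$ for $r\geq1$. By (\ref{strain}) and (\ref{biot}), in general $\partial_J\Theta=-\frac12+o(1)$ in $\cA$. Hence $\Theta=-(\frac12+o(1))\,n$, which gives (\ref{thetan}). Since $fn\geq0$, it also gives
\begin{equation}\label{first}
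-\int f\,\Theta\,dA=\big(\tfrac12+o(1)\big)E .
\end{equation}

Put $a(\theta)=\int f\,dJ$ and $a^+(\theta)=\int|f|\,dJ$. If the parts of a ray on which $f=1$ and $f=-1$ have $J$-measures $l_1$ and $l_2$, then $\int|f||n|\,dJ\geq\frac12(l_1^2+l_2^2)$. In the norm of $L^2(d\theta)$ we therefore have
$$
\|a\|^2\leq2E,\qquad \|a^+\|^2\leq4E .
$$
The first inequality in (\ref{coercive}) follows by Cauchy--Schwarz.

Next, $|y-y'|^2=(r-r')^2+rr'|e^{\I\theta}-e^{\I\theta'}|^2$. So for $y,y'\in\cA$, with an absolute constant $C$,
$$
|N(y-y')-N(e^{\I\theta}-e^{\I\theta'})|\leq C\delta+\log\Big(1+\frac{C\delta}{|e^{\I\theta}-e^{\I\theta'}|}\Big).
$$
The integral of the right member over $\theta'$ is $o(1)$. Also $K(\rho y,\rho y')=K(0,0)+O(\rho)$, and the constant does not contribute because $\int f\,dA=0$. Let $a_j$ be the Fourier coefficients of $a$. Schur's test and (\ref{fourier}) give
\begin{equation}\label{second}
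\frac12\int f\,\cK f\,dA=\frac{\pi}{2}\sum_{j\neq0}\frac{|a_j|^2}{|j|}+o(1)\|a^+\|^2 .
\end{equation}
The first term on the right is nonnegative, and at most
$$
\tfrac18\|a\|^2+\pi|a_1|^2\leq\tfrac14E+\pi|a_1|^2 .
$$
Finally $|y-e^{\I\theta}|\leq\delta$ in $\cA$, so $2\pi|a_1|\leq|b|+\delta\|f\|_1$. Together with (\ref{first}) and (\ref{second}) this proves the two bounds for $\cE$.
\end{proof}

The constants $\delta$ and $s$ are now fixed. Put $m(t)=\sup_{t'\leq t}\|f(t')\|_1$.

\begin{lemma}\label{lem:evolution}
We have
\begin{align}
|\dot\cE|&\leq C\mu E+C(\rho^9+\rho^2m)\,m,\label{Edot}\\
|\dot b-s\bar b|&\leq C(\rho^9+\rho\,m).\label{bdot}
\end{align}
Along the path of a fluid particle in $\cA$,
\begin{equation}\label{particle}
\Big|\frac{d\Theta}{dt}\Big|\leq C\mu|\Theta|+C(\rho^9+m^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{keq}), $|k-k^a|\leq C\rho\,m$. The true stream function is
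$$
\Psi=\Xi+\chi+S+c(t),\qquad \Xi=\Theta+\cK f,\qquad S=R+W_k-W_{k^a},
$$
and
\begin{equation}\label{S}
\|\nabla S\|_\infty\leq C(\rho^9+\rho^2m).
\end{equation}

Consider $Z=\partial_t\Theta+\{\Theta,\chi\}$. It vanishes on $\partial D^a$, because $\Theta$ does and $\chi$ transports this curve. We claim that $Z$ has Lipschitz constant $O(\mu)$ in $y$. The Newtonian potential of a smooth density on a $C^3$ domain has bounded second derivatives. So $\nabla\Theta$ is Lipschitz, which takes care of $\{\Theta,\chi\}$. Up to a smooth term with gradient $O(\mu)$, the function $\partial_t\cK1_{D^a}$ is a single layer potential on $\partial D^a$ whose density is $O(\mu)$ in $C^1$. Its gradient is therefore $O(\mu)$. The remaining terms of $\partial_t\Theta$ are time derivatives of smooth functions of $\tau=\mu t$. This proves the claim, and by (\ref{thetan})
\begin{equation}\label{Z}
|Z|\leq C\mu|n|\leq C\mu|\Theta|\quad\text{in }\cA .
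\end{equation}
Along a particle path, $d\Theta/dt=Z+\{\Theta,\cK f+S\}$. So (\ref{particle}) follows from (\ref{biot}), (\ref{S}) and (\ref{Z}).

We turn to $\cE$. The function $t\mapsto wf$ is Lipschitz with values in $H^{-1}$, and $\cK$ is symmetric and gains two derivatives. Hence $\cE$ is absolutely continuous, and
$$
\dot\cE=-\int f\,\partial_t\Theta\,dA-\int_D\{\Xi,\Psi\}\,dA+\int_{D^a}\{\Xi,\chi\}\,dA .
$$
Here $\{\Xi,\Psi\}=\{\Xi,\chi+S\}$, and $\int_{D^a}\{\Theta,S\}\,dA=\oint_{\partial D^a}\Theta\,dS=0$. This leaves
$$
\dot\cE=-\int fZ\,dA-\int f\{\cK f,\chi\}\,dA-\int f\{\Xi,S\}\,dA-\int_{D^a}\{\cK f,S\}\,dA .
$$
The first term is $O(\mu E)$ by (\ref{Z}). In the second, put $v=w^{-1}\nabla^\perp\chi$ and symmetrize the logarithmic part. Its kernel becomes $\frac12(v(y)-v(y'))\cdot\nabla N(y-y')$, which is $O(\mu)$. The kernel coming from $K$ is $O(\mu)$ as well. So the second term is $O(\mu\|f\|_1^2)=O(\mu E)$. The last two terms are $O(\|\nabla S\|_\infty\|f\|_1)$, by (\ref{biot}) and the boundedness of $\nabla\Xi$. This proves (\ref{Edot}).

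For the centre we have
\begin{align*}
\frac{d}{dt}\int_Dy\,dA&=\int_D\nabla^\perp\Psi\,dy_1dy_2,\\
\frac{d}{dt}\int_{D^a}y\,dA&=\int_{D^a}\nabla^\perp\Psi^a\,dy_1dy_2+O(\rho^9).
\end{align*}
After symmetrization, the contribution of $\cK1_D$ to the first line is the integral over $D\times D$ of the kernel
$$
\tfrac12\nabla^\perp N(y-y')\,\big(w(y')-w(y)\big)+\nabla_y^\perp\big[K(\rho y,\rho y')\big]w(y').
$$
This kernel is $O(\rho)$. So the corresponding contributions for $D$ and for $D^a$ differ by $O(\rho\,m)$. By (\ref{strain}), the contributions of $W_k$ and $W_{k^a}$ differ by $s\,e^{\I\tau}\int f\bar y\,dA+O(\rho\,m)$. Multiplying by $e^{-\I\tau/2}$, whose time derivative is $O(\mu)$, we obtain (\ref{bdot}).
\end{proof}

\section{Reversal of potential flows}\label{sec:reversal}

The relative energy controls everything except the position of the patch, and by (\ref{bdot}) the position has exactly one unstable direction. One parameter in the initial data is enough to deal with it.

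\begin{theorem}\label{thm:reversal}
There is an absolute constant $C_0$ with the following property. Let $M$ have genus at least two, let $0\neq\eta_0\in\cH$, and let $\sigma$ be the strain at one of the zeros of $\eta_0$. Let $1\leq p<\infty$, $\tau_0>0$ and $\varepsilon>0$. Then there are $\mu>0$ and a smooth solution $\nu$ of Euler's equation on $M$ such that, for all $t$,
$$
\|\omega(t)\|_{L^p}\leq\varepsilon,\qquad \|\omega(t)\|_{L^\infty}\leq C_0\sigma+\varepsilon,
$$
and such that
$$
\big\|\nu(t)-\cos(\mu t)\,\eta_0-\sin(\mu t)\,{*\eta_0}\big\|_{L^\infty}\leq\varepsilon
\qquad\text{for }0\leq t\leq\tau_0/\mu .
$$
In particular, $\eta_0$ is Lyapunov unstable in $W^{1,p}$ for every $p<\infty$.
\end{theorem}

\begin{proof}
Assume first that $\sigma=s$, and put $\beta=\rho^6$. For $\zeta\in[-1,1]$ consider the solution with $k(0)=0$ and
$$
D(0)=D_h,\qquad h=h^a(0)+\zeta\beta\cos\theta .
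$$
Its initial harmonic part is given by (\ref{defk}). We have
$$
E(0)\leq C\beta^2,\qquad |b(0)-\pi\zeta\beta|\leq4\delta\beta\leq\beta .
$$
Let $T=T(\zeta)$ be the first time at which either $|\re b|\geq\beta$ or $\partial D(t)$ meets $\partial\cA$. If neither happens before $\tau_0/\mu$, put $T=\tau_0/\mu$. On $[0,T]$ the curve $\partial D(t)$ lies in $\cA$ and winds once around the origin. So $f$ is supported in $\cA$, and Section~\ref{sec:energy} applies. The estimates below are uniform in $\zeta$.

\emph{The patch stays close to $D^a$.} By (\ref{bdot}),
$$
\frac{d}{dt}\im b=-s\im b+O(\rho^9+\rho\,m).
$$
Together with the definition of $T$ this gives $|b|\leq C(\beta+\rho\,m)$ on $[0,T]$. Let $E^*(t)=\sup_{t'\leq t}E(t')$, so that $m^2\leq8\pi E^*$. Recall that $\mu$ is a constant times $\rho^2$, whence
$$
(\rho^9+\rho^2m)\,m\leq C\mu(\rho^{14}+E^*).
$$
From (\ref{coercive}) and (\ref{Edot}) we obtain
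$$
E^*(t)\leq C\beta^2+C\rho^2E^*(t)+C\mu\int_0^tE^*(t')\,dt' .
$$
For small $\rho$ the second term on the right is absorbed. Since $\mu T\leq\tau_0$, Gronwall's inequality yields
\begin{equation}\label{msmall}
m\leq C\beta=C\rho^6\quad\text{on }[0,T].
\end{equation}

\emph{No filament escapes.} A particle on $\partial D(0)$ has $|\Theta|\leq C\beta$. By (\ref{particle}) and (\ref{msmall}) it satisfies $|d\Theta/dt|\leq C\mu|\Theta|+C\rho^3$. Hence $|\Theta|\leq C\rho$ along its path, up to time $T$. By (\ref{thetan}), $\partial D(t)$ stays within distance $C\rho$ of $\partial D^a(t)$. For small $\rho$ it therefore does not meet $\partial\cA$.

\emph{Choice of $\zeta$.} It follows that $T<\tau_0/\mu$ is possible only if $|\re b(T)|\geq\beta$. Let $I_\pm$ be the set of those $\zeta$ for which $T<\tau_0/\mu$ and $\pm\re b(T)\geq\beta$. The two sets are disjoint, and $\pm1\in I_\pm$. If $\re b(T)=\pm\beta$, then (\ref{bdot}) and (\ref{msmall}) give
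$$
\pm\frac{d}{dt}\re b\,(T)\geq s\beta-C\rho\beta>0 .
$$
So the threshold is crossed transversally. By continuous dependence on the data, $I_+$ and $I_-$ are open in $[-1,1]$. As this interval is connected, some $\zeta$ belongs to neither of them. For that $\zeta$ we have $T=\tau_0/\mu$.

\emph{Conclusion.} For the solution just found, $k=O(\rho)$ by (\ref{keq}), and $Q\xi=O(\rho^3)$. By (\ref{defk}), $\eta=e^{\tau*}\eta_0+O(\rho^3)$. Since $\xi$ is the indicator function of a set of area $\pi\rho^2$, we have $\|dG^\xi\|_\infty\leq C\rho$. Thus
$$
\|\nu(t)-e^{\mu t*}\eta_0\|_{L^\infty}\leq C\rho\quad(0\leq t\leq\tau_0/\mu),
$$
while $\|\omega\|_{L^p}\leq C\rho^{2/p}$ and $\|\omega\|_{L^\infty}\leq1$. Fix $\rho$ small. Then replace $\xi(0)$ by a smooth function with values in $[0,1]$, with the same integral, and close to it in $L^1$. By continuous dependence the estimates persist, and the solution is smooth.

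For arbitrary $\sigma>0$ the scaling $\nu\mapsto c\,\nu(ct)$, with $c=\sigma/s$, now gives the theorem with $C_0=1/s$.

Let finally $\sigma=0$. There is a holomorphic differential which does not vanish at the given zero \cite{FK}. Adding a small nonzero multiple of it to $\eta_0+\I*\eta_0$ splits that zero into simple ones, with small strain. The case already proved, applied to the perturbed form, completes the proof.
\end{proof}

\begin{remark}
Every surface of genus at least two carries potential flows with $\sigma=0$, since at a Weierstrass point some nonzero holomorphic differential vanishes to order at least $\texttt{g}$. These flows are reversed by perturbations whose vorticity is \emph{uniformly} small.
\end{remark}

\begin{remark}
The time scale is optimal. Our solutions have $\|\omega\|_{L^1}\leq2V\mu$. On the other hand (\ref{euler}) gives $|\dot\eta|\leq C\|\omega\|_{L^1}\|\nu\|_{L^\infty}$. So a change of order one in $\eta$, with bounded velocity, needs a time of order at least $1/\|\omega\|_{L^1}$.
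\end{remark}

\section{Closed streamlines and smooth perturbations}\label{sec:streamlines}

The patch above is strong enough to resist the strain at a saddle. We now use very weak vorticity instead, and place it on a band of closed streamlines.

Let $\eta_0\in\cH$ have a closed streamline $\gamma$, by which we mean a nonconstant periodic orbit. Since $\oint_\gamma\eta_0>0$, the curve $\gamma$ is not homologous to zero. Define a unit vector $e=e_\gamma\in\cH$ and a number $c_\gamma>0$ by
$$
\oint_\gamma*\alpha=c_\gamma\,(e,\alpha)\qquad(\alpha\in\cH).
$$
Thus $e$ is a multiple of the harmonic Poincar\'e dual of $\gamma$. The hyperplane $e^\perp$ consists of the potential flows with no flux through $\gamma$, and it contains $\eta_0$. Let $\Pi$ be the orthogonal projection onto $e^\perp$.

\begin{theorem}\label{thm:smooth}
Let $M$ have genus at least two, and let $\eta_0\in\cH$ have a closed streamline $\gamma$. There are constants $c,C>0$ and a function $\omega_1\in C^\infty(M)$ such that, for all small $\varepsilon>0$, the solution with $\eta(0)=\eta_0$ and $\omega(0)=\varepsilon\omega_1$ satisfies
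$$
\big\|\nu(t)-\exp(\varepsilon t\,\Pi*)\,\eta_0\big\|_{L^\infty}\leq C\sqrt\varepsilon
\qquad\text{for }0\leq t\leq c/\varepsilon .
$$
If $*\eta_0$ is not a multiple of $e_\gamma$, then arbitrarily $C^\infty$-small perturbations of $\eta_0$ therefore change the velocity by a fixed amount in $L^2$. The potential flows to which this applies are dense in $\cH$.
\end{theorem}

\begin{proof}
\emph{The band.} Near a closed streamline the stream function is single-valued and has no critical points. So the union of all closed streamlines of $\eta_0$ is open. The component containing $\gamma$ is fibred by circles, and it is an open cylinder because $M$ is not a torus. On it we use action-angle variables $(I,\varphi)$, with $\varphi\in\R/\mathbb Z$ and $\vol=dI\wedge d\varphi$. The flow is $\dot I=0$, $\dot\varphi=\Omega_0(I)>0$.

We claim that $\Omega_0\to0$ at both ends of the cylinder. Otherwise a sequence of orbits with bounded periods would approach an end. A subsequence would converge either to a closed streamline or to a zero of $\eta_0$. In the first case the limit belongs to the cylinder, which is absurd. In the second the orbits are eventually contractible, which is impossible for closed streamlines.

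In particular $\Omega_0$ is not monotone. A solution of an autonomous first order linear equation is monotone, so $1$, $\Omega_0$ and $\Omega_0'$ are linearly independent. Put $\ell(\alpha)=(\alpha,*e)$. We can then choose a smooth compactly supported function $\xi_0(I)$, which is allowed to change sign, with
\begin{equation}\label{moments}
\int\xi_0\,dI=V,\qquad c_\gamma\int\xi_0\,\Omega_0\,dI=\ell(\eta_0),\qquad \int\xi_0\,\Omega_0'\,dI=-1 .
\end{equation}
Take $\omega_1=\xi_0-1$. Then $\mu=\varepsilon$ and $\xi=\varepsilon\tilde\xi$, where $\tilde\xi$ is $\xi_0$ transported by the flow.

Fix a compact subcylinder containing the support of $\xi_0$ in its interior. Every $\eta'\in e^\perp$ near $\eta_0$ has a single-valued stream function without critical points near this subcylinder. So there are action-angle variables $(I,\varphi)$ and a frequency $\Omega(I,\eta')$ which depend smoothly on $\eta'$. We write the harmonic part of the solution as
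$$
\eta=\eta'+u\,e,\qquad \eta'\in e^\perp,
$$
and use at each time the variables belonging to $\eta'(t)$. Put
$$
U(I,\eta')=\int^I\Big(\Omega(\cdot,\eta')-\frac{\ell(\eta')}{c_\gamma V}\Big),\qquad
F(Y)=\int\xi_0(I)\,U(I+Y,\eta_0)\,dI ,
$$
with a fixed lower limit in the first integral. By (\ref{moments}), $F'(0)=0$ and $F''(0)=-1$. Choose $Y_0>0$ so small that
\begin{equation}\label{concave}
F(Y)-F(0)\leq-Y^2/4\qquad(|Y|\leq Y_0),
\end{equation}
and that the $2Y_0$-neighbourhood, in the variable $I$, of the support of $\xi_0$ lies in the interior of the subcylinder.

\emph{Averaging.} Let $Y(t)=c_\gamma\int_0^tu\,dt'$. We work on the largest interval $[0,T]$, with $T\leq c/\varepsilon$, on which $u^2\leq\varepsilon$, $|Y|\leq Y_0$, and the support of $\xi$ lies in the subcylinder. The $O$-terms below are uniform in $\varepsilon$ and in the small constant $c$. We have $dG^\xi=O(\varepsilon)$ and, by (\ref{etadot}), $\dot\eta=O(\varepsilon)$. In particular $\eta'=\eta_0+O(c)$.

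Let $e^I$ be the $I$-component of the vector field of $e$. The particles satisfy
$$
\dot I=u\,e^I+O(\varepsilon),\qquad \dot\varphi=\Omega+O(\sqrt\varepsilon).
$$
The mean of $e^I$ over $\varphi$ is the flux $\oint_\gamma*e=c_\gamma$. So there are smooth functions $\chi_1$ and $\chi_2$ on the subcylinder, depending smoothly on $\eta'$, with
$$
e^I=c_\gamma+\Omega\,\partial_\varphi\chi_1,\qquad *e=c_\gamma\,d\varphi+d\chi_2 .
$$
The corrected action $\tilde I=I-u\chi_1$ of a particle satisfies
\begin{equation}\label{action}
\frac{d\tilde I}{dt}=c_\gamma u+O(\varepsilon),\qquad\text{hence}\qquad
\tilde I(t)=I(0)+Y(t)+O(c).
\end{equation}

Next use (\ref{etadot}) with $\alpha=e$, noting that $(*\eta,e)=-\ell(\eta')$. For $\tilde u=u-\varepsilon\int\tilde\xi\chi_2\,\vol$ it gives
$$
\frac{d\tilde u}{dt}=\varepsilon\,\mathcal P+O(\varepsilon^{3/2}),\qquad
\mathcal P=c_\gamma\int\tilde\xi\,\Omega(\tilde I,\eta')\,\vol-\ell(\eta').
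$$
On the other hand, by (\ref{action}) the quantity $\mathcal U=\int\tilde\xi\,U(\tilde I,\eta')\,\vol$ satisfies
$$
\frac{d\,\mathcal U}{dt}=u\,\mathcal P+O(\varepsilon),\qquad
\mathcal U(t)-\mathcal U(0)=F(Y)-F(0)+O(c).
$$
Since $\tilde u=u+O(\varepsilon)=O(\sqrt\varepsilon)$, it follows that
$$
\frac{d}{dt}\Big(\frac{\tilde u^2}{2}-\varepsilon\,\mathcal U\Big)=O(\varepsilon^2).
$$
We integrate this, using $u(0)=0$ and (\ref{concave}), and obtain
$$
u^2+\varepsilon Y^2\leq C\varepsilon(c+\varepsilon).
$$
For small $c$ and $\varepsilon$ this estimate, together with (\ref{action}), shows that none of the three conditions defining $T$ is on the point of failing. Hence $T=c/\varepsilon$.

\emph{The drift.} For $\alpha\in e^\perp$ the form $*\alpha$ is exact on the cylinder, so (\ref{kelvin}) applies. Integrating it, and using $u=O(\sqrt\varepsilon)$, gives
$$
\eta'(t)=\eta_0+\varepsilon\int_0^t\Pi*\eta'\,dt'+O(\sqrt\varepsilon).
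$$
The estimate in the theorem follows by Gronwall's inequality. If $*\eta_0$ is not a multiple of $e$, then $\Pi*\eta_0\neq0$, and the curve $\exp(\tau\Pi*)\eta_0$ is not constant for $0\leq\tau\leq c$.

\emph{Density.} The nonzero $\eta$ for which $*\eta$ has rational periods are dense in $\cH$. For such a form the stream function is a map from $M$ to a circle, and the components of its regular level sets are closed streamlines. Let $\gamma$ be one of them. All forms near $\eta$ in $e_\gamma^\perp$ have a closed streamline homotopic to $\gamma$. This hyperplane has dimension $2\texttt{g}-1\geq3$, and only one line in it is excluded.
\end{proof}

\section{Conserved quantities}\label{sec:integrals}

The two kinds of drift are unitary motions of $\cH$, when this is regarded as a Hermitian space of complex dimension $\texttt{g}$ with $*$ as multiplication by $\I$. We finally show that they generate all such motions.

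We need two theorems on the direction fields of a nonzero holomorphic differential. In our notation they say the following, for any $0\neq\eta\in\cH$.
\begin{itemize}
\item[(i)] The angles $\tau$ for which $e^{\tau*}\eta$ has a closed streamline are dense (Masur \cite{Masur}).
\item[(ii)] For almost every $\tau$, the foliation by streamlines of $e^{\tau*}\eta$ has only one transverse invariant measure, up to a factor (Kerckhoff, Masur and Smillie \cite{KMS}).
\end{itemize}

\begin{theorem}\label{thm:integrals}
Let $M$ have genus at least two, and let $1<p<\infty$. Let $F$ be a real function of the smooth divergence free velocity fields which is constant along all smooth solutions of Euler's equation. Assume that $F$ is continuous, with respect to the $W^{1,p}$ norm, at every potential flow. Then $F(\eta)$, for $\eta\in\cH$, depends only on the energy $\frac12|\eta|^2$.
\end{theorem}

\begin{proof}
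The $W^{1,p}$ norm of $dG^\omega$ is bounded by $C\|\omega\|_{L^p}$. So Theorem~\ref{thm:reversal} shows that $F$ is invariant under $e^{\tau*}$ on $\cH$.

Fix $\eta\neq0$, and let $\mathcal C$ be the set of closed streamlines of all the flows $e^{\tau*}\eta$. Take $\gamma\in\mathcal C$, a streamline of $\eta_1=e^{\tau_1*}\eta$. Let $P_\gamma$ be the orthogonal projection onto the complex line spanned by $e_\gamma$. On $e_\gamma^\perp$ we have
$$
\Pi*=*(1-P_\gamma).
$$
Theorem~\ref{thm:smooth} applies at every point of $e_\gamma^\perp$ near $\eta_1$. It shows that $F$ is constant on a short forward arc of the flow of $*(1-P_\gamma)$ from each such point. Being continuous, $F$ is then constant along the orbit segments of this flow near $\eta_1$.

Now $(*\eta_1,e_\gamma)\neq0$, because $\oint_\gamma\eta_1>0$. So every form near $\eta$ is carried into $e_\gamma^\perp$, near $\eta_1$, by some rotation $e^{\tau*}$. These rotations commute with $P_\gamma$ and preserve $F$. We conclude that, for each $\gamma\in\mathcal C$, the function $F$ is invariant in a neighbourhood of $\eta$ under the local flow of $*P_\gamma$.

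Choose $\tau$ as in (ii), and such that no streamline of $e^{\tau*}\eta$ joins two zeros or a zero to itself. The latter condition excludes only countably many angles. By (i) there are closed streamlines $\gamma_j$ of $e^{\tau_j*}\eta$ with $\tau_j\to\tau$. We claim that
\begin{equation}\label{limit}
e_{\gamma_j}\to\pm\frac{*e^{\tau*}\eta}{|\eta|}\qquad\text{along a subsequence.}
\end{equation}
In the flat metric $|\eta+\I*\eta|$ the $\gamma_j$ are straight lines. Their normalized length measures give mass $O(r)$ to the discs of radius $r$ about the zeros. So any weak limit is a probability measure without mass at the zeros, and it is invariant in the direction $\tau$. By (ii) it is the normalized flat area. Testing against closed one-forms which vanish near the zeros, we see that the normalized homology classes of the $\gamma_j$ converge to a nonzero multiple of the Poincar\'e dual of $*e^{\tau*}\eta$. This is (\ref{limit}).

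Call $\eta$ \emph{generic} if it lies in no proper complex subspace of $\cH$ spanned by Poincar\'e duals of closed curves. There are only countably many such subspaces, each of real codimension at least two. So the generic forms make up a dense and connected subset of every sphere in $\cH$.

Let $\eta$ be generic. Join two vectors $e_\gamma$, $\gamma\in\mathcal C$, by an edge if their Hermitian product is nonzero. The components of this graph span mutually orthogonal complex subspaces, so they are finite in number. By (\ref{limit}) one of these subspaces contains $\eta$, and it must then be all of $\cH$. Hence there are finitely many $e_\gamma$ which span $\cH$ and form a connected graph.

The corresponding operators $*P_\gamma$ generate the Lie algebra $\mathfrak u(\cH)$. This follows by adding the vectors one at a time. Suppose that the generated algebra contains $\mathfrak u(\Lambda)$ for a complex subspace $\Lambda$, and that $e_\gamma$ is neither in $\Lambda$ nor orthogonal to it. Put $\Lambda'=\Lambda+\mathbb C e_\gamma$. The operator $*P_\gamma$ has a nonzero component in the off-diagonal block of $\mathfrak u(\Lambda')$, and $\mathfrak u(\Lambda)$ acts irreducibly on that block, without fixed vectors. So the algebra contains the whole block, and therefore $\mathfrak u(\Lambda')$.

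Since $\mathfrak u(\cH)$ is transitive on spheres, the theorem of Chow and Rashevskii shows that short arcs of our local flows join $\eta$ to all nearby points of its sphere. Thus, on each sphere, $F$ is locally constant near every generic point. It is therefore constant on the generic points, and by continuity on the whole sphere.
\end{proof}

\end{document}
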